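\documentclass[11pt, letterpaper]{amsart}

\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage[text={6.5in, 9in}, centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\curl}{curl}

\title[A short proof of enstrophy concentration]{A short proof of enstrophy concentration in 3D magnetohydrodynamic turbulence.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bradshaw and Gruji\'c gave conditions under which the averaged enstrophy flux of the 3D magnetohydrodynamic equations is positive and nearly constant over a range of physical scales. We give a short, elementary proof of their theorem. Their condition on the vorticity contains a Harnack inequality, which bounds the velocity gradient pointwise. All non-inertial terms can then be estimated together by the Cauchy--Schwarz inequality. The smallness assumption on the local enstrophy turns out to be unnecessary.
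\end{abstract}
\maketitle

\section{Introduction.}

In a turbulent conducting fluid, vorticity and current tend to gather on thin sheets (see \cite{DB}). It is natural to ask whether advection contributes to this, that is, whether it carries enstrophy from large structures to small ones. Bradshaw and Gruji\'c \cite{BG} derived a conditional answer from the magnetohydrodynamic equations (MHD). Under three assumptions, the averaged inward flux of enstrophy is comparable to one positive quantity, the modified palinstrophy, at every scale between a Kraichnan-type scale and the integral scale. The purpose of this paper is to simplify the proof of that result.

The averaging method is due to Dascaliuc and Gruji\'c, who applied it to the energy and the enstrophy of the Navier--Stokes equations \cite{DG1,DG2}. The main assumption of \cite{BG}, (A1) below, is a relative H\"older condition on the vorticity. It has the form of the regularity criterion of He and Xin \cite{HX}, and is related to the coherence conditions on the vorticity direction in \cite{CF,BB}. The proof in \cite{BG} estimates nine terms on each ball of a cover. The nonlinear ones are split according to the size of the velocity gradient, and again into the near and far parts of a singular integral. The near parts require the Hardy--Littlewood--Sobolev and Gagliardo--Nirenberg inequalities and weighted estimates for second derivatives of the magnetic field, and they are absorbed by assuming that the local enstrophy is small. Leitmeyer \cite{L1,L2} later streamlined the averages and weakened the smallness assumption. His MHD result \cite{L2} has different geometric hypotheses and relies on the estimates of \cite{BG,DG2}.

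Our observation is that (A1), unlike a condition on directions, forces the \emph{magnitude} of the vorticity to be nearly constant on a ball of fixed size about each point where the velocity gradient is large. This gives a pointwise bound on the velocity gradient (Section 4), after which every nonlinear term is of lower order. No splitting of these terms, no Sobolev-type inequality and no smallness of the enstrophy is needed. We also sum the cut-off functions before estimating, so that there is one identity with one remainder (Section 5). From \cite{BG} we keep the local enstrophy identity and the way the modulation assumption is used on the far field; the radius $R_0^{2/3}$ comes from \cite{DG2,BG}. No estimate from these papers is assumed.

Locality of the flux follows at once and is recorded in Section 6.

\section{Covers and Ensemble Averages.}

Fix $C_0>0$, exponents $3/4<\delta,\rho<1$, a time $T$, and an integral scale
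\begin{equation}\label{scale}
0<R_0\leq \min\{1,\sqrt T\}.
\end{equation}
This is the normalization of \cite{DG2}. In \cite{BG} the first restriction is made in Section 5, and the second is implicit in the bound for the linear terms in Section 4. Throughout, $C$ denotes constants depending only on $C_0$, and $\|\cdot\|_2$ is the norm of $L^2(\R^3)$.

\begin{definition}
Let $K_1,K_2\in\mathbb N$ and $0<R\leq R_0$. Balls $B(x_i,R)$, $1\le i\le n$, centered in $B(0,R_0)$ form a \emph{$(K_1,K_2)$-cover at scale $R$} if they cover $B(0,R_0)$, no point of $B(0,R_0)$ lies in more than $K_2$ of the balls $B(x_i,2R)$, and
\[(R_0/R)^3\leq n\leq K_1(R_0/R)^3.\]
\end{definition}

We count overlaps on the doubled balls, as in \cite{DG2}. Counting them on the balls $B(x_i,R)$, as worded in \cite{BG}, changes $K_2$ by at most an absolute factor, by comparison of volumes.

The temporal cut-off is a smooth function $\eta:[0,T]\to[0,1]$ with $\eta=0$ on $[0,T/3]$, $\eta=1$ on $[2T/3,T]$ and $|\eta'|\leq C_0\eta^\delta/T$. The spatial cut-offs are smooth functions $\psi_1,\dots,\psi_n:\R^3\to[0,1]$, one for each ball, with
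\begin{equation}\label{cutoff}
|\partial_k\psi_i|\leq \frac{C_0}{R}\psi_i^{\rho},\qquad |\partial_k\partial_l\psi_i|\leq \frac{C_0}{R^2}\psi_i^{2\rho-1}.
\end{equation}
A further cut-off $\psi_0$ equals $1$ on $B(0,R_0)$, vanishes outside $B(0,2R_0)$, and satisfies \eqref{cutoff} with $R_0$ in place of $R$. In \cite{DG2,BG}, $\psi_i$ falls from $1$ to $0$ between $B(x_i,R)$ and $B(x_i,2R)$, and is continued along cones beyond $\partial B(0,R_0)$ so that
\begin{equation}\label{ensemble}
\psi_i\leq\psi_0\leq\sum_{m=1}^n\psi_m,\qquad\text{at most $K_2$ of $\psi_1,\dots,\psi_n$ are nonzero at any point.}
\end{equation}
Following \cite{L1,L2}, we use nothing about this construction except \eqref{cutoff} and \eqref{ensemble}. Put $\phi_i=\eta\psi_i$ for $0\le i\le n$.

For a density $\theta(x,t)$ write
\[[\theta]=\frac1{TR_0^3}\int_0^T\!\!\int\theta\,dx\,dt.\]
The \emph{ensemble average} of $\theta$ is linear in the cut-offs, and so is an integral against a single function:
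\[
\frac1n\sum_{i=1}^n\frac1{TR^3}\int_0^T\!\!\int\theta\phi_i\,dx\,dt=[\theta\phi],
\qquad\text{where}\quad \phi=\eta\psi,\quad \psi=\frac{R_0^3}{nR^3}\sum_{i=1}^n\psi_i .
\]
The factor $R_0^3/(nR^3)$ lies between $1/K_1$ and $1$. Hence \eqref{cutoff}, \eqref{ensemble} and $\eta^\delta\le\eta^{1/2}$ give
\begin{equation}\label{compare}
\frac1{K_1}\psi_0\leq\psi\leq K_2\psi_0
\end{equation}
and
\begin{equation}\label{derivs}
|\nabla\phi|\leq\frac{CK_2}{R}\phi_0^{\rho},\qquad
|\Delta\phi|\leq\frac{CK_2}{R^2}\phi_0^{2\rho-1},\qquad
|\partial_t\phi|\leq\frac{CK_2}{T}\psi_0^{1/2}\phi_0^{1/2}.
\end{equation}

\section{Enstrophy Concentration.}

Let $u,b\in L^\infty(0,T;L^2(\R^3))\cap L^2(0,T;H^1(\R^3))$ be a weak solution of 3D MHD,
\begin{align*}
\partial_tu-\Delta u+(u\cdot\nabla)u-(b\cdot\nabla)b+\nabla p&=0,\\
\partial_tb-\Delta b+(u\cdot\nabla)b-(b\cdot\nabla)u&=0,\qquad \nabla\cdot u=\nabla\cdot b=0.
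\end{align*}
As in \cite{BG}, solutions are taken to be locally smooth; we use this on $B(0,2R_0+R_0^{2/3})\times(0,T]$. Set
\[\omega=\curl u,\qquad j=\curl b,\qquad W=(\omega,j),\qquad A=\Big(\int_0^T\|\omega(t)\|_2^2\,dt\Big)^{1/2}<\infty.\]
The object of study is the ensemble average of the combined enstrophy flux,
\[
\langle\Phi\rangle_R=\frac1n\sum_{i=1}^n\frac1{TR^3}\int_0^T\!\!\int\frac12\big(|\omega|^2+|j|^2\big)\,u\cdot\nabla\phi_i\,dx\,dt
=\Big[\frac12|W|^2\,u\cdot\nabla\phi\Big].
\]

The vorticity and the current satisfy
\begin{align*}
(\partial_t+u\cdot\nabla-\Delta)\omega&=(b\cdot\nabla)j+(\omega\cdot\nabla)u-(j\cdot\nabla)b,\\
(\partial_t+u\cdot\nabla-\Delta)j&=(b\cdot\nabla)\omega+\sum_{l=1}^3\big(\nabla b_l\times\partial_lu-\nabla u_l\times\partial_lb\big).
\end{align*}
Take scalar products with $\omega$ and $j$ respectively, and add. Since $|\omega|\le\sqrt2\,|\nabla u|$, the result is
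\begin{equation}\label{Q}
(\partial_t+u\cdot\nabla-\Delta)\frac{|W|^2}2+|\nabla W|^2=b\cdot\nabla(\omega\cdot j)+Q,
\qquad |Q|\leq C|\nabla u||W|\big(|W|+|\nabla b|\big).
\end{equation}
Multiplying by $\phi$ and integrating by parts, we obtain
\begin{equation}\label{identity}
\langle\Phi\rangle_R=P(\psi)+[N],
\end{equation}
where
\begin{align*}
P(\psi)&=\big[\eta\psi|\nabla W|^2\big]+\frac1{TR_0^3}\int\frac12|W(x,T)|^2\psi(x)\,dx,\\
N&=(\omega\cdot j)\,b\cdot\nabla\phi-Q\phi-\frac12|W|^2(\partial_t\phi+\Delta\phi).
\end{align*}

We make the following assumptions, all taken from \cite{BG}.
\begin{itemize}
\item[(A1)] {\bf Hybrid Geometric/Smoothness Assumption.} There is $M>0$ such that
\[|\omega(x+y,t)-\omega(x,t)|\leq|\omega(x+y,t)|\,|y|^{1/2}\]
whenever $(x,t)\in B(0,2R_0)\times(0,T)$, $|\nabla u(x,t)|>M$, $|y|<2R_0+R_0^{2/3}$ and $\omega(x+y,t)\neq0$.

\item[(A2)] {\bf Modified Kraichnan-Type Scale.} The energy, enstrophy and modified palinstrophy at the integral scale are
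\[e_0=\frac12\big[\phi_0^{4\rho-3}(|u|^2+|b|^2)\big],\qquad E_0=\big[\phi_0^{2\rho-1}|W|^2\big],\qquad P_0=P(\psi_0).\]
With $\beta$ as in Theorem \ref{main}, they satisfy $P_0>0$ and
\[\sigma_0:=\max\big\{(E_0/P_0)^{1/2},(e_0/P_0)^{1/4}\big\}<\beta R_0.\]

\item[(A3)] {\bf Modulation.} For $f=\omega$ and for $f=j$,
\[\sup_{0<t<T}\int|f(x,t)|^2\psi_0(x)\,dx\leq2\int|f(x,T)|^2\psi_0(x)\,dx.\]
\end{itemize}

\begin{remark}
In \cite{BG}, (A3) also requires the norm of $\omega$ in $L^2(B(0,2R_0+R_0^{2/3})\times(0,T))$ to be small. We do not assume this.
\end{remark}

\begin{remark}\label{misprint}
The formula displayed for $P_0$ in the arXiv version of \cite{BG} omits $|j(x,T)|^2$. We read this as a misprint. The proof in \cite[Section 5]{BG} counts that term as part of $P_0$, and the definition is printed with it in \cite{L2}. See also Remark \ref{example}.
\end{remark}

The following statement contains the main result of Bradshaw and Gruji\'c \cite[Theorem 5]{BG}, with the same dependence of $\beta$ on the data and for every $K_*$ admitted there.

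\begin{theorem}\label{main}
There is $c\in(0,1)$, depending only on $C_0$, with the following property. Suppose that $u,b$ satisfy (A1)--(A3) with
\[0<\beta\leq\frac{c}{K_1K_2(1+M+A)},\]
and let $K_*\geq\max\{K_1,3K_2/4\}$. Then, for every $(K_1,K_2)$-cover at a scale $\sigma_0/\beta\leq R\leq R_0$,
\[\frac1{4K_*}P_0\leq\langle\Phi\rangle_R\leq4K_*P_0.\]
\end{theorem}

By \eqref{compare}, the term $P(\psi)$ in \eqref{identity} lies between $P_0/K_1$ and $K_2P_0$. It therefore suffices to show that $|[N]|$ is a small multiple of $P_0$.

\section{A Pointwise Bound.}

Assumption (A1) enters only through the next lemma.

\begin{lemma}\label{lipschitz}
If (A1) holds, then for almost every $t\in(0,T)$ and all $x\in B(0,2R_0)$,
\[|\nabla u(x,t)|\leq M+\frac C{R_0}\|\omega(t)\|_2.\]
\end{lemma}

\begin{proof}
Fix a time at which $u\in H^1(\R^3)$, so that $\|\nabla u\|_2=\|\omega\|_2$, and a point $x$ with $|\nabla u(x)|>M$. Put $r=R_0^{2/3}/4\leq1/4$ and $v(y)=\omega(x+y)-\omega(x)$.

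If $|y|<r$ and $\omega(x+y)\ne0$, then (A1) gives $|v(y)|\le\frac12|\omega(x+y)|$, and hence the Harnack inequality
\[\tfrac23|\omega(x)|\leq|\omega(x+y)|\leq2|\omega(x)|.\]
If $\omega(x)=0$, it follows that $\omega$ vanishes on $B(x,r)$. If $\omega(x)\neq0$, the continuous function $|\omega|$ takes no value in $(0,\frac23|\omega(x)|)$ on $B(x,r)$, and so has no zero there. In either case the Harnack inequality and the inequality in (A1) hold for all $|y|<r$. Integrating the square of the lower bound over the ball, and inserting the upper bound in (A1), we get
\begin{equation}\label{harnack}
|\omega(x)|\leq Cr^{-3/2}\|\omega\|_2,\qquad |v(y)|\leq2|\omega(x)||y|^{1/2}\quad(|y|<r).
\end{equation}

We pass from $\omega$ to $\nabla u$ by the classical argument for Newtonian potentials (cf. \cite[Chapter 4]{GT}). Fix $\chi\in C_0^\infty(B(0,1))$ equal to $1$ near the origin, and let $\Gamma(y)=\chi(y/r)/(4\pi|y|)$. Then $\Delta\Gamma=g-\delta_0$, where $\delta_0$ is the Dirac mass and $g\in C_0^\infty(B(0,r))$. By scaling, $\|g\|_2\leq Cr^{-3/2}$ and $|\nabla^2\Gamma(y)|\leq C|y|^{-3}$. Testing against $\partial_ku(x+\cdot)$ and using $-\Delta u(x+y)=\curl v(y)$ gives
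\[\partial_ku(x)=\int g(y)\,\partial_ku(x+y)\,dy+\int\Gamma(y)\,\partial_k\curl v(y)\,dy.\]
In the last integral, integrate by parts twice on $\{|y|>\epsilon\}$. The boundary terms are $O(\epsilon)$, because $v$ is smooth and $v(0)=0$. Letting $\epsilon\to0$ and using \eqref{harnack},
\[|\nabla u(x)|\leq Cr^{-3/2}\|\nabla u\|_2+C|\omega(x)|\int_{|y|<r}\frac{dy}{|y|^{5/2}}\leq Cr^{-3/2}\|\omega\|_2.\]
Since $r^{-3/2}=8/R_0$, the lemma follows.
\end{proof}

\begin{remark}
The exponent $1/2$ plays no special role. If $|y|^{1/2}$ is replaced in (A1) by $\Lambda|y|^\gamma$, with any $\Lambda\geq1$ and $\gamma>0$, the same proof works with $r=(2\Lambda)^{-1/\gamma}R_0^{2/3}$. Theorem \ref{main} then holds with $c$ depending also on $\Lambda$ and $\gamma$.
\end{remark}

\section{Proof of the Main Result.}

We collect the lower order quantities in one function,
\[Z=\phi_0^{\rho-1/2}\Big(\frac{|W|}R+\frac{|b|}{R^2}\Big)+\phi_0^{1/2}\frac{|\nabla b|}R,\]
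and note that $\phi_0\leq\phi_0^{2\rho-1}\leq\phi_0^{4\rho-3}$. Since $\nabla\cdot b=0$, we have $|\nabla b|^2=|j|^2+\sum_{k,l}\partial_k\partial_l(b_kb_l)$, and therefore
\[\big[\phi_0|\nabla b|^2\big]=\big[\phi_0|j|^2\big]+\sum_{k,l}\big[b_kb_l\,\partial_k\partial_l\phi_0\big]\leq E_0+\frac{C}{R_0^2}e_0.\]
As $\sigma_0/\beta\leq R\leq R_0$ and $\beta<1$, it follows that
\begin{equation}\label{Z}
[Z^2]\leq C\Big(\frac{E_0}{R^2}+\frac{e_0}{R^4}\Big)\leq C\beta^2P_0.
\end{equation}

Next we bound $N$ pointwise. By \eqref{compare}, \eqref{derivs} and \eqref{Q},
\begin{align*}
|(\omega\cdot j)\,b\cdot\nabla\phi|+|Q\phi|&\leq CK_2\,R|\nabla u|\,\phi_0^{1/2}|W|\,Z,\\
|W|^2\big(|\Delta\phi|+|\partial_t\phi|\big)&\leq CK_2\Big(Z^2+\frac RT\,\psi_0^{1/2}|W|\,Z\Big).
\end{align*}
Lemma \ref{lipschitz} gives $R|\nabla u|\leq MR+C\|\omega(t)\|_2$ on $B(0,2R_0)$, and $R\phi_0^{1/2}|W|\leq R^2Z\leq Z$. Hence
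\begin{equation}\label{N}
|N|\leq CK_2\Big((1+M)Z^2+h(t)\,\psi_0^{1/2}|W|\,Z\Big),\qquad h(t)=\|\omega(t)\|_2+\frac RT.
\end{equation}
By \eqref{scale}, $\|h\|_{L^2(0,T)}\leq A+1$. Assumption (A3) thus yields
\begin{equation}\label{h}
\big[h^2\psi_0|W|^2\big]\leq\frac{(1+A)^2}{TR_0^3}\sup_{0<t<T}\int|W(x,t)|^2\psi_0(x)\,dx\leq4(1+A)^2P_0.
\end{equation}

Now average \eqref{N} and apply the Cauchy--Schwarz inequality with \eqref{Z} and \eqref{h}. For some $C_1\geq1$ depending only on $C_0$,
\[|[N]|\leq CK_2\big((1+M)\beta^2+(1+A)\beta\big)P_0\leq C_1K_2(1+M+A)\beta P_0.\]
Choose $c=1/(2C_1)$. Then $|[N]|\leq P_0/(2K_1)$, and \eqref{identity} and \eqref{compare} give
\[\frac1{2K_1}P_0\leq\langle\Phi\rangle_R\leq\Big(K_2+\frac12\Big)P_0.\]
Since $K_1\le K_*$ and $K_2+\frac12\leq3K_2\le 4K_*$, this proves Theorem \ref{main}. \qed

\begin{remark}\label{example}
We return to Remark \ref{misprint}. Let $P_0'\leq P_0$ be the quantity obtained by omitting $|j(x,T)|^2$. Using $P_0'$ only increases $\sigma_0$, so the lower bound in Theorem \ref{main} holds a fortiori with $P_0'$ throughout. We do not claim the upper bound with $P_0'$, and it is false if the finite energy requirement is dropped. Indeed, take $R_0=T=1$, $\lambda,\mu>0$, $f(\xi)=e^{\xi_1}\cos(\xi_2\sqrt{1+\lambda^2})$ for $\xi\in\R^3$, and
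\[u=-(\mu+\lambda^2,0,0),\qquad b=e^{\mu t}(\partial_2f,-\partial_1f,\lambda f),\qquad p=|b|^2/2.\]
This solves 3D MHD with $\nabla u=0$, $j=\lambda b$, $\partial_1j=j$ and $|\nabla j|^2=(\lambda^2+2)|j|^2$. For a fixed large $\lambda$ and all $\mu$, (A1)--(A3) hold with $P_0'$. Yet $\langle\Phi\rangle_R=(\mu+\lambda^2)[\phi|j|^2]$ and $P_0'=(\lambda^2+2)[\phi_0|j|^2]$, so their ratio is unbounded as $\mu\to\infty$.
\end{remark}

\section{Flux Locality.}

Let $\langle\Psi\rangle_R=R^3\langle\Phi\rangle_R$ be the averaged flux without normalization by volume. Dividing the bounds of Theorem \ref{main} at two scales recovers the locality result \cite[Theorem 7]{BG}, again without the smallness assumption.

\begin{theorem}
Under the hypotheses of Theorem \ref{main}, any $(K_1,K_2)$-covers at scales $r,R\in[\sigma_0/\beta,R_0]$ satisfy
\[\frac1{16K_*^2}\Big(\frac rR\Big)^3\leq\frac{\langle\Psi\rangle_r}{\langle\Psi\rangle_R}\leq16K_*^2\Big(\frac rR\Big)^3.\]
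\end{theorem}

\end{document}
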